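\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sz}{\mathbb{S}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{\mathsf{pot}}}
\newcommand{\h}{_{\mathsf{hom}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\SO}{\mathrm{SO}(d)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\cof}{cof}

\title{Stochastic homogenization of nonlinear elasticity\\ and loss of ellipticity at arbitrarily small loads}
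\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a random, geometrically nonlinear elastic composite is stable under sufficiently small loads. This is known for regular periodic composites and for random laminates, whose homogenized energy is smooth and strongly elliptic near the rotations. We show that it is false for random composites, in every dimension $d\geq2$. There are two isotropic, non-degenerate single-well materials such that every mixture with finite range of dependence and non-degenerate volume fluctuations loses strong ellipticity on infinitely many open shells accumulating at the identity. No loading path from the natural state avoids the instability. A second example has $C^\infty$ energies and independent inclusions. In both, the homogenized energy is not $C^2$ in any neighborhood of the identity, which answers a question of Neukamm, Sch\"affner and Varga in the negative beyond laminates. In the positive direction, we prove for general stationary ergodic composites that the stable strains have Lebesgue density one at the identity.
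\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\tableofcontents

\section{Introduction}
This paper has two aims. The first is to show that the small-load theory of nonlinearly elastic composites does not extend from periodic to random media. The second is to prove a substitute that holds for all stationary ergodic microstructures. Our starting point is the work of Neukamm and Varga \cite{NV} on random spring networks. There the elongation of each spring is linearized at the outset. The energy then becomes convex, and stochastic unfolding transfers the periodic theory to the random case. One would like to know that such a linearized model is a faithful description of the geometrically nonlinear medium, in the sense that the true effective moduli stay close to the linear ones as long as the load is small.

To make this precise, consider the continuum energy
\[
\int_O W\big(\omega,\tfrac x\varepsilon,\nabla u(x)\big)\,dx,\qquad u:O\to\R^d,
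\]
where $W$ is stationary and ergodic, frame indifferent, and has a single non-degenerate well $\SO$. As $\varepsilon\to0$ it $\Gamma$-converges to $\int_OW\h(\nabla u)\,dx$, where $W\h$ is given by a non-convex minimization problem on growing cubes \cite{DM,MM}. At large loads the microstructure may buckle \cite{M}, and $W\h$ may lose strong ellipticity \cite{GMT}. At the identity, on the other hand, $W\h$ has a quadratic expansion whose leading term is the homogenized linearized energy; see M\"uller and Neukamm \cite{MN} and Gloria and Neukamm \cite{GN}.

For periodic composites with a regular microstructure, Neukamm and Sch\"affner \cite{NS1,NS2} proved that $W\h$ is $C^2$ and strongly elliptic in a full neighborhood of $\SO$. Neukamm, Sch\"affner and Varga \cite{NSV} ask whether $W\h$ is $C^2$ in the random setting (their question (Q1)), and they obtain both conclusions for random laminates. They explain that the method stops there, because it needs a uniform bound on the gradient of the corrector, whereas in general only moment bounds are available \cite{FN}. See also \cite[Section 3.3.4]{CG}. To our knowledge it has remained open whether this is a defect of the method or whether the conclusions fail.
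\smallskip

\textbf{Loss of ellipticity at small loads.} The conclusions fail. Our results hold in every dimension $d\geq 2$, and all our materials belong to the class considered in \cite{NS1,NSV}.
\begin{itemize}
\item (Dichotomy.) We construct a one-parameter family of isotropic materials. For any stationary ergodic mixture of them, $W\h$ is $C^2$ near the identity \emph{if and only if} the linear corrector has a bounded gradient. If the gradient is unbounded, then $W\h$ is affine along rank-one lines on a sequence of open shells that accumulate at the identity (Theorem \ref{thm:main}). The materials can be taken polyconvex.
\item (Random media.) The gradient is unbounded for every microstructure with finite range of dependence and non-degenerate volume fluctuations, such as independent inclusions or Poisson balls (Proposition \ref{prop:linear}). Then every loading path meets unstable strains at arbitrarily small loads. The stress under pure dilatation is not monotone in any neighborhood of the natural state, and the homogenized Dirichlet problem has infinitely many minimizers for arbitrarily small affine data (Corollary \ref{cor:main}).
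\item (Smooth energies.) Ellipticity and $C^2$-regularity are also lost for an energy that is $C^\infty$ in $(x,F)$, has independent inclusions, and whose linearization is a \emph{homogeneous} isotropic material (Theorem \ref{thm:smooth}).
\item (What remains true.) For every stationary ergodic composite with a standard bound on $D^2W$, the tangent moduli $D^2W\h(F)$ converge in measure to the linear homogenized moduli as $F\to I$. The strains at which $W\h$ is strongly quasiconvex have density one at $I$ (Theorem \ref{thm:density}).
\end{itemize}
Loss of ellipticity through homogenization is also known in linear elasticity \cite{Gu,BF,GR}. There it requires a phase whose elasticity tensor is not positive definite, which our assumptions exclude.
\smallskip

\textbf{The mechanism.} However small the load is, a random medium contains rare regions where the shear strain is of order one. These regions carry very little energy. But if their volume can change at constant pressure, and if they all feel the same pressure, then they determine the second derivative of $W\h$. The difficulty is that the effect is far below the accuracy of any expansion in the load, so we need to compute $W\h$ exactly.

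For this we use a finite-strain version of Hill's exact solution for phases with equal shear moduli \cite{Hi}, built on harmonic materials \cite{Jo,Ca}; see \cite{GT} for a related exact relaxation. The lower bound for $W\h$ comes from a polyconvex function. The matching upper bound requires a \emph{bounded} stationary Hessian field with values in a prescribed set. We obtain it from a nonlinear Poisson equation whose right-hand side saturates at large shear. The remaining, probabilistic, step is to show that saturation takes place at every small load.
\smallskip

\textbf{Structure of the paper.} Section \ref{sec:frame} fixes the setting. Section \ref{sec:hess} studies stationary Hessian fields and does not refer to elasticity. Section \ref{sec:hom} contains the results on $W\h$. The proofs are given at the ends of these two sections. Two results from the literature are stated in Appendix \ref{app}.

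\section{General framework}\label{sec:frame}
Throughout, $d\geq2$, $\Box=[-\frac12,\frac12)^d$, $\Box_L=L\Box$, and $B_R$ is the ball of radius $R$ centered at $0$. Matrices carry the scalar product $F:G=\tr(F^TG)$. We write $\dev G=G-\frac1d(\tr G)I$, and $\Sz$ is the space of symmetric trace-free matrices.

\subsection{Stationary random fields}
Let $(\Omega,\mathcal F,P)$ be a separable probability space with an ergodic, measure preserving action $(T_z)_{z\in\Z^d}$. A measurable field $f$ on $\Omega\times\R^d$ is \emph{stationary} if $f(T_z\omega,x)=f(\omega,x+z)$. Periodic fields correspond to a one-point space $\Omega$. We set
\[
\av f=\E\int_\Box f\,dx,\qquad \|f\|=\av{|f|^2}^{1/2},
\]
and denote by $\cH$ the Hilbert space of stationary fields, scalar or matrix valued, with $\|f\|<\infty$. ``Bounded'' means essentially bounded on $\Omega\times\R^d$. By the ergodic theorem, if $\av{|f|}<\infty$, then almost surely the averages of $f(\omega,L\,\cdot)$ over cubes and balls converge to $\av f$ as $L\to\infty$.

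The translations $f\mapsto f(\cdot,\cdot+y)$, $y\in\R^d$, form a strongly continuous unitary group on $\cH$ whose only fixed vectors are the constants. The spectral theorem therefore provides Fourier multipliers on $\cH$. The derivative $\partial_j$ has symbol $i\xi_j$, convolution with an integrable kernel has the usual symbol, and the spectral projection onto $\{\xi=0\}$ is $f\mapsto\av f$.

Let $\Hp$ be the space of matrix fields $X\in\cH$ such that $\av X=0$ and $X(\omega,\cdot)$ is almost surely a gradient. It is the continuum counterpart of the space of potential fields in \cite{NV}. Its orthogonal complement consists of the divergence-free fields (cf.\ \cite[Chapter 7]{JKO}). Bounded fields are dense in $\Hp$, since gradients of mollified bounded stationary fields are dense.

\begin{example}[Independent inclusions]\label{ex:iid}
Let $\Omega=\{0,1\}^{\Z^d}$ carry the uniform product measure and the shift. Fix a measurable $\varrho:\Box\to[0,1]$ with $\int_\Box\varrho>0$, and set $a(\omega,x)=\omega_z\,\varrho(x-z)$ for $x\in z+\Box$. For instance, $\varrho$ may be the indicator function of a ball or a smooth bump.
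\end{example}

\subsection{Stored energies and their homogenization}
We consider stationary integrands $W(\omega,x,F)$ that are continuous in $F\in\R^{d\times d}$, and we often omit $(\omega,x)$. For some $p\geq d$ and $\alpha>0$ we assume:
\begin{itemize}
\item[(A1)] $W(I)=0$, and $W(RF)=W(F)$ for all $R\in\SO$.
\item[(A2)] $\alpha\big(\dist^2(F,\SO)+\dist^p(F,\SO)\big)\leq W(F)\leq\alpha^{-1}(1+|F|^p)$.
\item[(A3)] The $C^3$-norm of $W$ on $\{\dist(F,\SO)\leq\alpha\}$ is at most $\alpha^{-1}$.
\end{itemize}
These are the assumptions on the materials in \cite{NS1,NSV}, together with an upper growth bound. For the positive result we also need:
\begin{itemize}
\item[(A4)] $W$ is locally $C^{1,1}$ in $F$, and $|D^2W(F)|\leq\alpha^{-1}(1+|F|^{p-2})$.
\end{itemize}
The homogenized energy is
\begin{equation}\label{eq:cell}
W\h(F)=\lim_{L\to\infty}\ \inf_{\varphi\in W^{1,p}_0(\Box_L)^d}\fint_{\Box_L}W(\omega,x,F+\nabla\varphi)\,dx .
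\end{equation}
The limit exists almost surely. It is deterministic, continuous, frame indifferent and quasiconvex \cite{DM,MM}. Since $p\geq d$, the test functions in \eqref{eq:cell} satisfy $\fint\det(F+\nabla\varphi)=\det F$.

\begin{lemma}[Bounded test fields]\label{lem:test}
Let $X\in\Hp$ be bounded, and write $X=\nabla u$ with $u(\omega,0)=0$. Almost surely, $\sup_{\Box_L}|u|=o(L)$, and there are $\varphi_L\in W^{1,\infty}_0(\Box_L)^d$ such that $|\nabla\varphi_L|\leq\|X\|_\infty+o(1)$ and $\nabla\varphi_L=X$ outside a set of measure $o(L^d)$. Consequently, for all $F$,
\[
W\h(F)\leq\av{W(F+X)},\qquad \av{\det(F+X)}=\det F .
\]
\end{lemma}
\begin{proof}
The maps $u(L\,\cdot)/L$ are uniformly Lipschitz and their gradients converge weakly to $0$. Hence they converge to $0$ locally uniformly. Let $\varphi_L=\chi_Lu$, where $\chi_L$ cuts off in a boundary layer of width $\ell_L$, with $\sup_{\Box_L}|u|\ll\ell_L\ll L$. The last two claims follow from the ergodic theorem.
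\end{proof}

\section{Stationary Hessian fields}\label{sec:hess}
\subsection{Definition and properties}
Let $S$ be the multiplier with symbol $\dev(\xi\otimes\xi)/|\xi|^2$, set equal to $0$ at $\xi=0$. It maps scalar fields to $\Sz$-valued fields, with $\av{Sf}=0$ and $\|Sf\|\leq\|f\|$. The multiplier with symbol $\xi\otimes\xi/|\xi|^2$ produces curl-free fields, so
\begin{equation}\label{eq:pot}
Sf+\tfrac1d(f-\av f)I\in\Hp .
\end{equation}
A symmetric gradient is a Hessian. Thus, if $A\in\Sz$ and $Y=A+Sf$, then almost surely
\begin{equation}\label{eq:hess}
Y=\dev\nabla^2\phi,\qquad f=\Delta\phi\qquad\text{for some }\phi\in H^2_{\mathsf{loc}}(\R^d).
\end{equation}
In Section \ref{sec:hom}, $f$ will be the local dilatation, $Y$ the local shear strain, and $A$ the mean shear strain.

Let $h_t$ be the heat kernel and $K_n=-\int_{1/n}^n\dev\nabla^2h_t\,dt$. A comparison of symbols gives
\begin{equation}\label{eq:kernel}
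K_n*f=(h_{1/n}-h_n)*Sf\ \longrightarrow\ Sf\quad\text{in }\cH .
\end{equation}
Convolution with $K_n$ is a contraction on $L^2(\R^d)$. Away from the origin, $K_n$ converges locally uniformly to the Hessian of the fundamental solution $\Gamma$ of $\Delta$,
\[
\nabla^2\Gamma(x)=-\frac{\dev(x\otimes x)}{|B_1|\,|x|^{d+2}} .
\]

\subsection{Saturation and bounded solutions}
The operator $S$ does not preserve boundedness. The next result shows that $Y$ is nevertheless bounded if the source is constant wherever $Y$ is large. Deterministic bounds of a similar kind appear in the theory of obstacle problems without a sign condition \cite{ALS,FS}. Stationarity allows a short proof and gives the exact constant.

\begin{proposition}[Bounded solutions]\label{prop:bounded}
Let $r>0$ and let $a$ be a stationary field with values in $[0,1]$. Let $g:[0,1]\times\Sz\to\R$ be Lipschitz, with Lipschitz constant at most $\frac12$ in the second variable, and constant on $[0,1]\times\{|Y|\geq2r\}$. For $A\in\Sz$ with $|A|\leq2r$, there is a unique $f\in\cH$ such that
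\begin{equation}\label{eq:fix}
f=g(a,Y),\qquad Y=A+Sf .
\end{equation}
Moreover, $|Y|\leq2r$ almost everywhere.
\end{proposition}

\subsection{Strain concentration in random media}
A field $a$ has \emph{finite range of dependence} if there is $\ell>0$ such that its restrictions to any two Borel sets at distance at least $\ell$ are independent. For a bounded stationary field with this property we define
\[
\sigma^2(a)=\sum_{z\in\Z^d}\operatorname{Cov}\Big(\int_\Box a,\int_{z+\Box}a\Big)=\lim_{L\to\infty}L^{-d}\operatorname{Var}\int_{\Box_L}a .
\]
This number is positive in Example \ref{ex:iid}. It is also positive for the indicator function of a union of unit balls centered at Poisson points, since that field has non-negative covariances.

\begin{proposition}[Linear concentration]\label{prop:linear}
Let $a$ be stationary with values in $[0,1]$, with finite range of dependence and $\sigma^2(a)>0$. Then $Sa$ is unbounded.
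\end{proposition}

For smooth energies we need a nonlinear version. Let $\psi(t)=0$ for $t\leq r$, let $\psi(t)=1$ for $t\geq2r$, and let $\psi$ be affine in between. For $b\in[0,1]$ we set
\begin{equation}\label{eq:gb}
g_b(a,Y)=\big(1-\psi(|Y|)\big)\,a\min(|Y|,r)^2+\psi(|Y|)\,b\,r^2 .
\end{equation}
This function is $2r$-Lipschitz in $Y$ and vanishes at $Y=0$. If $r\leq\frac1{10}$, then Proposition \ref{prop:bounded} applies. The solution $f_b$ satisfies $\|f_b\|\leq2r(|A|+\|f_b\|)$, and so
\begin{equation}\label{eq:small}
\|f_b\|\leq|A| .
\end{equation}
The parameter $b$ acts only where $|Y|>r$. Still, it affects the mean of the solution at every small load.

\begin{proposition}[Nonlinear concentration]\label{prop:nonlinear}
Let $a$ be as in Example \ref{ex:iid}, let $r\leq\frac1{10}$, and let $A\in\Sz$ with $0<|A|\leq r$. Then $\av{f_0}\neq\av{f_1}$.
\end{proposition}

\subsection{Proofs}
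\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Step 1. Reduction. The map $f\mapsto g(a,A+Sf)$ is a contraction on $\cH$. Hence it has a unique fixed point, which depends Lipschitz continuously on $a\in\cH$. The bound $|Y|\leq2r$ is preserved under convergence in $\cH$. After mollifying in $x$, we may therefore assume that $\nabla a$ is bounded.

Translations commute with $S$, so the Lipschitz dependence on $a$ gives $\|f(\cdot,\cdot+y)-f\|\leq C|y|$. Thus $\nabla f$ and $\nabla Y$ belong to $\cH$.
\smallskip

Step 2. The bound. Let $\Pi$ be the projection of $\Sz$ onto $\{|Y|\leq2r\}$, and set $Z=Y-\Pi Y$. Then $\nabla Z\in\cH$. At the level of symbols we have $\Delta Y=\dev\nabla^2f$. Since $Z$ takes values in $\Sz$, this gives
\[
\sum_k\av{\partial_kY:\partial_kZ}=\sum_{i,j}\av{\partial_jf\,\partial_iZ_{ij}} .
\]
The gradient of a Sobolev function vanishes almost everywhere on each level set. We have $Z=0$ on $\{|Y|\leq2r\}$, and $f$ is constant on $\{|Y|>2r\}$. Hence the right-hand side is zero.

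For any two values $Y,Y'$, the corresponding values $Z,Z'$ satisfy $(Y-Y'):(Z-Z')\geq|Z-Z'|^2$, because $\Pi$ is the projection onto a convex set. Applying this to difference quotients, we see that the left-hand side is at least $\|\nabla Z\|^2$. So $Z$ is constant by ergodicity. If $Z\neq0$, then $Y=Z+2rZ/|Z|$ is a constant of norm greater than $2r$. This contradicts $\av Y=A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We use Riesz products, as in the proof of Sidon's theorem on lacunary series. Suppose that $|Sa|\leq M$. Let $\tilde a=a-\E a$, and let $k_n$ be the $(1,2)$-entry of $K_n$. By \eqref{eq:kernel}, almost surely $|k_n*\tilde a|\leq4M$ on $\R^d$.

Set $\beta_z=\int_{z+\Box}\tilde a\in[-1,1]$ and $c(x)=\E[\tilde a(x)\beta_0]$. The function $c$ is bounded and compactly supported, and $\int c=\sigma^2(a)$. Fix an integer $N>2\ell+1$, a finite subset $\mathcal Z$ of a coset of $N\Z^d$, and signs $(\epsilon_z)_{z\in\mathcal Z}$. The random variable $\Theta=\prod_{z\in\mathcal Z}(1+\epsilon_z\beta_z)$ is non-negative and has mean one. Moreover,
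\[
\E[\tilde a(x)\Theta]=\sum_{z\in\mathcal Z}\epsilon_z\,c(x-z).
\]
Indeed, $x$ is within distance $\ell$ of at most one of the cubes $z+\Box$, $z\in\mathcal Z$. So every term with two or more factors $\beta_z$ contains a centered factor that is independent of the rest.

It follows that $\sum_{z\in\mathcal Z}\epsilon_z(k_n*c)(y-z)=\E[(k_n*\tilde a)(y)\Theta]\leq4M$ for every $y$. We optimize the signs, exhaust the coset, sum over the cosets and integrate over $y\in\Box$. This yields $\|k_n*c\|_{L^1(\R^d)}\leq4MN^d$. For large $|x|$, however,
\[
\lim_{n\to\infty}(k_n*c)(x)=-\sigma^2(a)\frac{x_1x_2}{|B_1|\,|x|^{d+2}}+O(|x|^{-d-1}),
\]
which is not integrable at infinity. This contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonlinear}]
Suppose that $\av{f_0}=\av{f_1}$, and write $Y_b=A+Sf_b$.
\smallskip

Step 1. We claim that $|Y_0|\leq r$. By \eqref{eq:pot} and Proposition \ref{prop:bounded}, $Z=Y_1-Y_0+\frac1d(f_1-f_0)I$ is a bounded symmetric element of $\Hp$. Write $Z=\nabla^2w$ with $w(0)=0$ and $\nabla w(0)=0$. By Lemma \ref{lem:test}, $\epsilon_L:=L^{-2}\sup_{B_L}|w|\to0$ almost surely. Furthermore,
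\begin{equation}\label{eq:sub}
\tr Z=g_1(a,Y_1)-g_1(a,Y_0)+r^2\psi(|Y_0|)\geq-2r|Z| .
\end{equation}
In other words, $(I+2rZ/|Z|):\nabla^2w\geq0$, with the convention $0/0=0$. Theorem \ref{thm:lin}, applied to $L^{-2}w(L\,\cdot)$, shows that for every $t>0$
\[
\big|\{x\in B_{L/2}:\lambda_{\max}(Z)>t\}\big|\leq CL^d(\epsilon_L/t)^\kappa=o(L^d).
\]
By the ergodic theorem, $Z$ is negative semidefinite almost everywhere. Since $\av Z=0$, we get $Z=0$. Now \eqref{eq:sub} gives $\psi(|Y_0|)=0$. Dropping the index $0$, we have shown that
\begin{equation}\label{eq:unsat}
|Y|\leq r,\qquad f=a|Y|^2\qquad\text{almost everywhere.}
\end{equation}
In the remaining steps we arrange finitely many inclusions so that \eqref{eq:unsat} fails.
\smallskip

Step 2. A finite modification. Since $A\neq0$ is trace-free, the cone $\mathcal C=\{y:y\cdot Ay<-c_A|y|^2\}$ is non-empty for some $c_A>0$. For $R\in\mathbb N$ we define $\omega^R$ as follows. If $z+\Box$ meets $B_R$, we set $\omega^R_z=1$ when $z+\Box\subset\mathcal C$ and $\omega^R_z=0$ otherwise. All other coordinates of $\omega$ are unchanged. The law of $\omega^R$ is absolutely continuous with respect to $P$, so almost sure statements remain valid at $\omega^R$. We write $v^R=v(\omega^R,\cdot)$ for a field $v$, and claim that almost surely
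\begin{equation}\label{eq:modify}
\|Y^R-Y\|_{L^2(\R^d)}\leq\frac r{1-2r}\,\|Y\|_{L^2(B_{R+\sqrt d})} .
\end{equation}
For $v\in\cH$, a subsequence of $K_n*v$ converges to $Sv$ in $L^2_{\mathsf{loc}}$ almost surely, both at $\omega$ and at $\omega^R$. Hence $\|(Sv)^R-Sv\|_{L^2(\R^d)}\leq\|v^R-v\|_{L^2(\R^d)}$. Consider the iterates $V_0=A$ and $V_{j+1}=A+Sg_0(a,V_j)$. Since $|g_0(a',V)-g_0(a,V)|\leq r|V|$, and $a^R=a$ outside $B_{R+\sqrt d}$, we obtain
\[
\|V_{j+1}^R-V_{j+1}\|_{L^2(\R^d)}\leq2r\|V_j^R-V_j\|_{L^2(\R^d)}+r\|V_j\|_{L^2(B_{R+\sqrt d})} .
\]
The iterates converge to $Y$ geometrically in $\cH$, hence almost surely in $L^2_{\mathsf{loc}}$. This proves \eqref{eq:modify}.

We now fix a typical $\omega$ and set $m_R(\rho)=\fint_{B_\rho}A:Y^R$. By \eqref{eq:small}, $\|Y\|\leq2|A|$. So \eqref{eq:modify} and the ergodic theorem give
\begin{equation}\label{eq:outer}
\liminf_{R\to\infty}m_R(R)\geq|A|^2-\frac r{1-2r}|A|\,\|Y\|\geq\frac34|A|^2 .
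\end{equation}

Step 3. Monotonicity. Let $\phi^R$ be the potential from \eqref{eq:hess} at $\omega^R$. In $B_R$ it is the sum of $\Gamma*(f^R\mathbf 1_{B_R})$ and a harmonic function. The harmonic part contributes the same amount to $m_R(\rho)$ for all $\rho\leq R$. Also, $\dev\nabla^2(\Gamma*\mathbf 1_{B_\rho})$ vanishes in $B_\rho$ and equals $|B_\rho|\nabla^2\Gamma$ outside. Therefore, for $0<\rho\leq R$,
\begin{equation}\label{eq:mono}
m_R(\rho)-m_R(R)=-\frac1{|B_1|}\int_{B_R\setminus B_\rho}f^R(y)\,\frac{y\cdot Ay}{|y|^{d+2}}\,dy\ \geq\ \frac{c_A}{|B_1|}\int_{B_R\setminus B_\rho}\frac{f^R(y)}{|y|^d}\,dy .
\end{equation}
Here we used that, by \eqref{eq:unsat}, $f^R$ is non-negative and vanishes in $B_R\setminus\mathcal C$. Since $|m_R|\leq r|A|$, we conclude that $\int_{B_R}f^R|y|^{-d}\,dy\leq C$ uniformly in $R$.
\smallskip

Step 4. Blow-up. Take $R=R_n=n^{2n}$. One of the annuli $\{n^{2j-2}\leq|y|<n^{2j}\}$, $1\leq j\leq n$, contributes at most $C/n$ to the last integral. For this $j$ let $\rho_n=n^{2j-1}$. Let $\phi_n$ be $\rho_n^{-2}\phi^{R_n}(\rho_n\,\cdot)$ minus its affine Taylor polynomial at $0$. The Hessians of $\phi_n$ are uniformly bounded on $\R^d$, and $\Delta\phi_n\to0$ in $L^2_{\mathsf{loc}}(\R^d)$.

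A subsequence converges locally uniformly to a harmonic function with bounded Hessian. By Liouville's theorem this Hessian is a constant $Y_\infty\in\Sz$. The interior $H^2$-estimate for the Laplacian gives $\nabla^2\phi_n\to Y_\infty$ in $L^2(B_1)$. By \eqref{eq:outer} and \eqref{eq:mono}, $A:Y_\infty=\lim m_{R_n}(\rho_n)>0$, so $Y_\infty\neq0$. Since $n\leq\rho_n\leq R_n$, the definition of $\omega^{R_n}$ and \eqref{eq:unsat} yield
\[
\int_{B_1}\Delta\phi_n=\int_{B_1}a^{R_n}(\rho_nx)\,|\dev\nabla^2\phi_n|^2\,dx\ \longrightarrow\ |\mathcal C\cap B_1|\,|Y_\infty|^2\int_\Box\varrho\ >0 .
\]
This contradicts $\Delta\phi_n\to0$.
\end{proof}

\section{Stochastic homogenization at small loads}\label{sec:hom}
\subsection{Two families of materials}
Fix $p\geq d$. For $F\in\R^{d\times d}$ we set
\[
\tau(F)=\max_{R\in\SO}R:F-d,\qquad W_*(F)=\tau(F)-\det F+1 .
\]
The function $\tau$ is convex, so $W_*$ is polyconvex. If $\dist(F,\SO)\leq\frac12$, we write $F=R(I+E)$ for the polar decomposition. Then $|E|=\dist(F,\SO)$, $\tau(F)=\tr E$ and $D\tau(F)=R$. We call $\gamma(F)=|\dev E|$ the shear strain. Expanding the determinant, we find
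\begin{equation}\label{eq:expand}
W_*(F)=\tfrac12|E|^2-\tfrac12\tau(F)^2+O(|E|^3).
\end{equation}
Let $r=r(d)\leq\frac1{10}$ be small. We choose three smooth cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\theta(F)$ is a function of $\dist(F,\SO)$. It equals $1$ if this distance is at most $4r$, and $0$ if it is at least $5r$.
\item $\eta(F)$ is a function of $(\tau,\gamma)$. It equals $1$ on $\{r\leq\gamma\leq2r,\ |\tau|\leq\frac r2\}$ and is supported in $\{\frac r2<\gamma<3r,\ |\tau|<\frac34\gamma\}$.
\item $\zeta:\R\to[0,1]$ equals $1$ on $[\frac34,1]$ and is supported in $(\frac58,\frac54)$.
\end{itemize}
With $\Sigma=\{\pm4^{-n}r:n\geq1\}$, we define
\begin{align*}
H_1(a,F)&=\frac{\tau^2}a-\eta(F)\sum_{s\in\Sigma}\zeta\Big(\frac\tau s\Big)\frac{(\tau-as)^2}a, && a\in[\tfrac34,1],\\
H_2(a,F)&=\big(1-\eta(F)\big)\,(\tau-a\gamma^2)^2, && a\in[0,1].
\end{align*}
Finally, we take $\Lambda\geq1$ such that $\Lambda(1+|F|^2)^{p/2}\geq|W_*(F)|+|\tau(F)|$ for all $F$, and set
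\[
W_i(a,F)=\theta(F)\big(W_*(F)+H_i(a,F)\big)+\big(1-\theta(F)\big)\Lambda(1+|F|^2)^{p/2},\qquad i=1,2 .
\]
For $|E|\leq\frac r2$ we have $W_1=W_*+\tau^2/a$. In the plane this is the classical semilinear material $\frac12|E|^2+(\frac1a-\frac12)(\tr E)^2$. The parameter $a$ changes the bulk modulus and leaves the shear modulus fixed.

\begin{lemma}[Basic properties]\label{lem:materials}
If $r=r(d)$ is small enough, then $W_1$ and $W_2$ are isotropic and satisfy (A1)--(A4) uniformly in $a$, and $W_2$ is $C^\infty$ in $(a,F)$. For all $F$ and all $s\in\Sigma$,
\begin{equation}\label{eq:calib}
W_1(a,F)\geq W_*(F)+2s\,\tau(F)-as^2,\qquad W_2(a,F)\geq W_*(F).
\end{equation}
Let $\dist(F,\SO)\leq4r$. Equality holds in the first inequality if $\tau=as$, or if $\eta=1$ and $\tau/s\in[\frac34,1]$. Equality holds in the second if $\tau=a\gamma^2$, or if $\eta=1$.
\end{lemma}

\subsection{Loss of ellipticity}
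\begin{theorem}[Dichotomy]\label{thm:main}
Let $a$ be a stationary field with values in $[\frac34,1]$, let $\bar a=\av a$, and let $W(\omega,x,F)=W_1(a(\omega,x),F)$.
\begin{enumerate}[(i)]
\item If $Sa$ is bounded, then $W\h=W_*+\tau^2/\bar a$ in a neighborhood of $\SO$. In particular, $W\h$ is real analytic and strongly elliptic near $\SO$.
\item If $Sa$ is unbounded, then for every $s\in\Sigma$ there is $w_s>0$ such that
\begin{equation}\label{eq:flat}
W\h(F)=W_*(F)+2s\,\tau(F)-\bar as^2
\end{equation}
on the open shell $\mathcal P_s=\{F:\dist(F,\SO)<r,\ |\tau(F)-\bar as|<w_s\}$.
\end{enumerate}
Case (ii) occurs whenever $a$ has finite range of dependence and $\sigma^2(a)>0$.
\end{theorem}

The gradient of the linear corrector is a multiple of $Sa+\frac1d(a-\bar a)I$. Case (i) includes laminates and H\"older continuous periodic fields, in agreement with \cite{NS1,NSV}. Case (ii) includes two-phase composites with $a\in\{a_1,a_2\}$ and arbitrarily small contrast.

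We call $F$ \emph{stable} if it has a neighborhood in which $W\h$ is strictly convex along rank-one segments.

\begin{corollary}\label{cor:main}
In case (ii) the following hold.
\begin{enumerate}[(i)]
\item (Loss of ellipticity.) For $F=R(I+E)\in\mathcal P_s$ and every $n\in\R^d$, the function $t\mapsto W\h(F+tRn\otimes n)$ is affine near $t=0$.
\item (Loss of regularity.) $W\h$ is not $C^2$ in any neighborhood of $I$.
\item (Non-uniqueness.) For $F\in\mathcal P_s$ and every bounded domain $O$, the functional $\int_OW\h(\nabla u)\,dx$ has infinitely many smooth minimizers with boundary values $Fx$.
\item (No stable loading path.) If $F(t)$, $t\in[0,1]$, is continuous and $F(0)=I$, then there are arbitrarily small $t>0$ at which $F(t)$ is not stable.
\item (Negative bulk modulus.) The function $\lambda\mapsto W\h(\lambda I)$ is strictly concave on intervals that accumulate at $\lambda=1$ from both sides.
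\end{enumerate}
\end{corollary}

\begin{remark}[Polyconvex phases]\label{rem:poly}
The polyconvex envelope of $W_1(a,\cdot)$ satisfies (A1)--(A3). Theorem \ref{thm:main} and Corollary \ref{cor:main} remain true if $W_1$ is replaced by this envelope. See Section \ref{sec:proofs} for the proof.
\end{remark}

The energy $W_1$ is analytic near $\SO$, but only $C^{1,1}$ at larger shear. Global smoothness does not restore the periodic theory.

\begin{theorem}[Smooth energies]\label{thm:smooth}
Let $a$ be as in Example \ref{ex:iid}, and let $W(\omega,x,F)=W_2(a(\omega,x),F)$. There is an open set $\mathcal P$, with $I$ in its closure, on which $W\h=W_*$. Statements (i)--(iii) of Corollary \ref{cor:main} hold with $\mathcal P$ in place of $\mathcal P_s$.
\end{theorem}

If $\varrho$ is a smooth bump, this integrand is $C^\infty$ in $(x,F)$, and the theorem of \cite{NS1} applies to every periodic arrangement of the same inclusions.

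\begin{remark}[Scope]
The microstructure in Theorem \ref{thm:main} is general, but the materials in both theorems are special. They have equal shear moduli, and their own ellipticity degenerates at shear strains of the fixed size $r$. We make no claim about generic materials, about phases that are strongly elliptic at all strains, or about lattice energies.
\end{remark}

\subsection{Stability at most small loads}
For a general integrand we denote the linearized energy and its homogenization by
\[
Q(\omega,x,G)=\tfrac12D^2W(\omega,x,I)[G,G],\qquad Q\h(G)=\inf_{X\in\Hp}\av{Q(G+X)} .
\]
The next theorem needs no mixing condition and no regularity in $x$. It shows that rare regions can only soften the composite, and that they do so only for a vanishing fraction of the small loads.

\begin{theorem}[Density one]\label{thm:density}
Assume (A1)--(A4). There is $c_0>0$ such that for every $\epsilon>0$ the following hold.
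\begin{enumerate}[(i)]
\item $D^2W\h\leq D^2Q\h+\epsilon\,\mathrm{Id}$ in the sense of distributions, in a neighborhood of $I$.
\item There is a set of Lebesgue density one at $I$ at each point $F$ of which $W\h$ has a second-order Taylor expansion, $|D^2W\h(F)-D^2Q\h|\leq\epsilon$, and
\begin{equation}\label{eq:sqc}
\int_\Box W\h(F+\nabla\varphi)\,dx\geq W\h(F)+c_0\int_\Box|\nabla\varphi|^2\,dx\qquad\text{for all }\varphi\in W^{1,p}_0(\Box)^d .
\end{equation}
\end{enumerate}
\end{theorem}

Both $W_1$ and $W_2$ satisfy (A4). Hence, by Theorems \ref{thm:main} and \ref{thm:smooth}, the set in (ii) cannot in general be taken to have full measure in a neighborhood of $I$.

\subsection{Proofs}\label{sec:proofs}
\begin{proof}[Proof of Lemma \ref{lem:materials}]
The terms of the sum in $H_1$ have disjoint supports. Each is $s^2$ times a fixed smooth function of $(a,\tau/s)$, compactly supported in $\tau/s$. So the sum is $C^{1,1}$ in $\tau$. Since $\eta=0$ for $|E|\leq\frac r2$, this gives (A3) and (A4) for $W_1$. The smoothness of $W_2$, (A1), isotropy and the upper bound in (A2) are clear.

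Suppose that $\tau/s'\in(\frac58,\frac54)$ for some $s'\in\Sigma$. Then $|\tau-as'|\leq\frac35|\tau|$. Moreover $\tau/(as')\in(\frac58,\frac53)$, so $as'$ is the point of $a\Sigma$ closest to $\tau$. If there is no such $s'$, then $H_1=\tau^2/a$. In both cases,
\[
H_1\geq\frac{16}{25}\tau^2\qquad\text{and}\qquad H_1\geq\frac{\tau^2-(\tau-as)^2}a=2s\tau-as^2\quad\text{for all }s\in\Sigma .
\]
Together with $H_2\geq0$ and the choice of $\Lambda$, this proves \eqref{eq:calib}. The equality cases follow directly from the definitions.

By \eqref{eq:expand}, $W_*+H_1\geq\frac12|E|^2-C|E|^3$, with $C$ depending only on $d$. The same bound holds for $W_*+H_2$ where $\eta=0$. On the support of $\eta$ we have $|\tau|\leq\frac34|E|$, and thus $W_*\geq\frac7{32}|E|^2-C|E|^3$. For small $r$ it follows that $W_*+H_i\geq\frac18|E|^2$ whenever $|E|\leq5r$. This gives the lower bound in (A2).
\end{proof}

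We use the following notation in the next proofs. Given $A\in\Sz$ and a bounded $f\in\cH$ for which $Y=A+Sf$ is bounded, we set
\begin{equation}\label{eq:field}
\mathbf F=I+Y+\tfrac1dfI,\qquad F=\av{\mathbf F}=I+A+\tfrac1d\av fI .
\end{equation}
In all cases $|\mathbf F-I|\leq3r$, so $\mathbf F$ is symmetric and positive definite. Hence $\tau(\mathbf F)=f$, $\gamma(\mathbf F)=|Y|$ and $\tau(F)=\av f$. By \eqref{eq:pot} and Lemma \ref{lem:test},
\begin{equation}\label{eq:upper}
W\h(F)\leq\av{W(\mathbf F)},\qquad\av{\det\mathbf F}=\det F,\qquad\av{W_*(\mathbf F)}=W_*(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By frame indifference it suffices to consider symmetric $F$ near $I$.
\smallskip

(i) Let $F=I+A+\frac tdI$ with $A\in\Sz$ and $t$ small, and take $f=ta/\bar a$ in \eqref{eq:field}. Since $Sa$ is bounded, $\mathbf F$ is uniformly close to $I$. So $W=W_*+\tau^2/a$ near $\mathbf F$, and $\av{W(\mathbf F)}=W_*(F)+t^2/\bar a$. This gives the upper bound.

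For the lower bound let $\Phi=W+\mu\det$ be as in Theorem \ref{thm:convex}. The field
\[
J=D\Phi(\mathbf F)=(1+2t/\bar a)I+(\mu-1)\cof\mathbf F
\]
is divergence-free by Piola's identity. By Theorem \ref{thm:convex}, every test function in \eqref{eq:cell} satisfies
\[
\fint_{\Box_L}\Phi(F+\nabla\varphi)\geq\fint_{\Box_L}\Phi(\mathbf F)+J:(F-\mathbf F).
\]
The right-hand side tends to $\av{\Phi(\mathbf F)}$, because $J$ is orthogonal to $\Hp$. Subtracting $\mu\det F$, we obtain $W\h(F)\geq\av{W(\mathbf F)}$. Strong ellipticity follows from \eqref{eq:expand}.
\smallskip

(ii) Fix $s\in\Sigma$.

Step 1. Lower bound. By \eqref{eq:calib}, $W\geq(1+2s)\tau-\det+1-as^2$, and $(1+2s)\tau$ is convex. We insert this in \eqref{eq:cell}. Jensen's inequality and the ergodic theorem give ``$\geq$'' in \eqref{eq:flat} for every $F$.
\smallskip

Step 2. Fields that attain the bound. For $|A|\leq r$ and $b\in[\frac34,1]$, let $f=f_{A,b}$ solve \eqref{eq:fix} with
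\[
g(a,Y)=s\Big[\big(1-\psi(|Y|)\big)a+\psi(|Y|)\,b\Big].
\]
The Lipschitz constant of $g$ in $Y$ is at most $|s|/r\leq\frac14$. By Proposition \ref{prop:bounded}, $|Y|\leq2r$. Where $|Y|\leq r$ we have $f=as$. Where $r<|Y|\leq2r$ we have $f/s\in[\frac34,1]$ and $\eta(\mathbf F)=1$. Thus the first inequality in \eqref{eq:calib} is an equality at $\mathbf F$ almost everywhere. By \eqref{eq:upper} and Step 1, formula \eqref{eq:flat} holds at $F=I+A+\frac1d\av{f_{A,b}}I$.
\smallskip

Step 3. These strains fill a shell. We have $f_{A,3/4}/s\leq a\leq f_{A,1}/s$. If $f_{A,b}=sa$ almost everywhere, then $Sa=(Y-A)/s$ is bounded, contrary to the assumption. Therefore
\[
\av{f_{A,3/4}}/s<\bar a<\av{f_{A,1}}/s .
\]
By the contraction principle, $\av{f_{A,b}}$ is continuous in $(A,b)$. Let $w_s$ be the minimum of $|\av{f_{A,b}}-\bar as|$ over $|A|\leq r$ and $b\in\{\frac34,1\}$. Then $w_s>0$. For each $A$, as $b$ varies, $\av{f_{A,b}}$ takes every value within $w_s$ of $\bar as$. This proves \eqref{eq:flat} on $\mathcal P_s$.

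The last assertion of the theorem is Proposition \ref{prop:linear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) For small $t$, both $\tau$ and $\det$ are affine along $R(I+E+tn\otimes n)$.

(ii) Theorem \ref{thm:convex} with $F_0=I$ and Jensen's inequality give $W\h(I+tn\otimes n)\geq ct^2$ for $|n|=1$. If $W\h$ were $C^2$ near $I$, its second derivative at $I$ in the direction $n\otimes n$ would be positive. By (i) this derivative vanishes at the matrices $(1+\bar as/d)I$, which converge to $I$.

(iii) Let $u(x)=Fx+R\nabla\phi(x)$, where $\phi\in C_c^\infty(O)$ has a small Hessian. Then $\nabla u\in\mathcal P_s$ and $\tau(\nabla u)=\tau(F)+\Delta\phi$. By \eqref{eq:flat} the energy of $u$ is $|O|W\h(F)$, which is minimal by quasiconvexity.

(iv) The stable set is open, so by (i) it does not meet the closure of $\bigcup_s\mathcal P_s$. Let $t>0$ be small. If $\tau(F(t))=0$, then $F(t)$ lies in this closure. Otherwise, by continuity, $\tau(F(t'))=\bar as$ for some $t'\in(0,t)$ and some $s\in\Sigma$.

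(v) If $\lambda I\in\mathcal P_s$ and $\lambda$ is near $1$, then $W\h(\lambda I)$ is $-\lambda^d$ plus an affine function of $\lambda$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:poly}]
Let $\widetilde W$ be the largest polyconvex function below $W_1(a,\cdot)$. It is frame indifferent and continuous in $(a,F)$. By Theorem \ref{thm:convex}, $\widetilde W=W_1$ in a fixed neighborhood of $\SO$. The function
\[
|F|^d-d^{d/2}\det F+\sqrt{1+(\det F-1)^2}-1
\]
is polyconvex and non-negative, and it vanishes exactly on $\SO$. It is smooth near $\SO$, hence bounded by $CW_1$. Also, $W_1$ has a convex minorant $C^{-1}|F|^p-C$. These facts give (A1)--(A3) for $\widetilde W$. The proof of Theorem \ref{thm:main} (i) is unchanged. The lower bounds in \eqref{eq:calib} are polyconvex, so they lie below $\widetilde W\leq W_1$, and (ii) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
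As in Step 1 above, \eqref{eq:calib} gives $W\h\geq W_*$. For $|A|\leq r$ and $b\in[0,1]$, let $f=f_{A,b}$ solve \eqref{eq:fix} with $g=g_b$ from \eqref{eq:gb}. Then $|Y|\leq2r$ and $0\leq f\leq r^2$. Where $|Y|\leq r$ we have $f=a|Y|^2$, and elsewhere $\eta(\mathbf F)=1$. Hence $W(\mathbf F)=W_*(\mathbf F)$ almost everywhere. By \eqref{eq:upper}, $W\h=W_*$ at $I+A+\frac1d\av{f_{A,b}}I$.

Let $\mathcal P$ be the set of matrices $R(I+A+\frac tdI)$ with $R\in\SO$, $0<|A|<r$, and $t$ strictly between $\av{f_{A,0}}$ and $\av{f_{A,1}}$. Since $\av{f_{A,b}}$ is continuous in $(A,b)$, the set $\mathcal P$ is open and $W\h=W_*$ on it. By Proposition \ref{prop:nonlinear} there is an admissible $t$ for every such $A$, and $|t|\leq|A|$ by \eqref{eq:small}. So $I$ is a limit of symmetric matrices in $\mathcal P$. The proof of Corollary \ref{cor:main} (i)--(iii) now applies, with $s=0$ and with these matrices in part (ii).
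\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\mu$ and $c$ be as in Theorem \ref{thm:convex}. Let $N(G)=\det(I+G)-1-\tr G$, and let $N_2$ be its quadratic part. We set
\[
V(G)=W(I+G)+\mu N(G),\qquad V\h(G)=W\h(I+G)+\mu N(G),\qquad q=Q+\mu N_2 .
\]
Since $N$ is a null Lagrangian, $V\h$ is obtained from $V$ by formula \eqref{eq:cell}. Theorem \ref{thm:convex} gives $V\geq c|\cdot|^2$, and the same bound follows for $q$ and $V\h$. By Lemma \ref{lem:test} and density, $\av{N_2(G+X)}=N_2(G)$ for $X\in\Hp$. Thus
\[
q\h(G):=\min_{X\in\Hp}\av{q(G+X)}=Q\h(G)+\mu N_2(G)\geq c|G|^2 .
\]
The minimizer $X_G$ is linear in $G$, and $J_G=Dq(G+X_G)$ is divergence-free. For $\nu\in(0,\frac12)$ we choose bounded fields $\widetilde X_G\in\Hp$, linear in $G$, with $\langle q(G+\widetilde X_G)\rangle\leq q\h(G)+\frac\nu2|G|^2$. We study the rescaled energies $v_\delta(G)=\delta^{-2}V\h(\delta G)$.
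\smallskip

Step 1. We claim that $v_\delta\to q\h$ locally uniformly as $\delta\to0$. This is the result of \cite{GN}; we include a short argument. The upper bound follows from Lemma \ref{lem:test} with $X=\delta\widetilde X_G$ and from (A3), since $\nu$ is arbitrary.

For the lower bound, let $V^*$ and $q^*$ be the convex conjugates. We insert $V(H)\geq\delta J_G:H-V^*(\delta J_G)$ in \eqref{eq:cell} and obtain
\[
v_\delta(G)\geq\av{J_G}:G-\av{\delta^{-2}V^*(\delta J_G)} .
\]
We have $0\leq\delta^{-2}V^*(\delta J)\leq|J|^2/(4c)$. The supremum defining $V^*(\delta J)$ is attained in $\{|H|\leq\delta|J|/c\}$, so $\delta^{-2}V^*(\delta J)\to q^*(J)$ locally uniformly in $J$. By dominated convergence, the right-hand side above tends to $2q\h(G)-q\h(G)$, locally uniformly in $G$.
\smallskip

Step 2. We claim that, for small $\delta$, the function $v_\delta-q\h-\nu|\cdot|^2$ is concave on $\{|G|<2\}$. Let $|G|<2\delta$ and $|H|=1$. Let $Z_L=G+\nabla\varphi_L$, where $\varphi_L$ is asymptotically optimal in the formula for $V\h(G)$. By Step 1 and (A2), for large $L$,
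\[
\fint_{\Box_L}|Z_L|^2\leq C\delta^2,\qquad\fint_{\Box_L}|Z_L|^p\leq C .
\]
H\"older's inequality then gives $\fint_{\Box_L}(|Z_L|+|Z_L|^{p-1})\leq C\delta^{2/p}$.

Let $P_L=H+\nabla\tilde\varphi_L$, where $\tilde\varphi_L$ is given by Lemma \ref{lem:test} for $\widetilde X_H$. Then $|P_L|\leq C_\nu$ for large $L$. For $|t|\leq\delta$ and small $\delta$ we have
\[
V(Z_L+tP_L)+V(Z_L-tP_L)-2V(Z_L)\leq2t^2\Big(q(P_L)+C_\nu\big(\delta+|Z_L|+|Z_L|^{p-1}\big)\Big).
\]
This follows from (A3) where $|Z_L|\leq\frac\alpha2$, and from (A4) elsewhere. The fields $Z_L\pm tP_L$ are admissible for $V\h(G\pm tH)$. Averaging and letting $L\to\infty$, we get
\[
V\h(G+tH)+V\h(G-tH)-2V\h(G)\leq2t^2\big(q\h(H)+\tfrac\nu2+C_\nu\delta^{2/p}\big).
\]
The claim follows. Since $D^2N(G)\to D^2N_2$ as $G\to0$, this proves (i).
\smallskip

Step 3. We use the Alexandrov--Bakelman--Pucci argument (cf.\ \cite[Chapter 3]{CC}). Let $\mathbf B$ be the closed unit ball of $\R^{d\times d}$, and set
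\[
u=v_\delta-\tfrac c2|\cdot|^2,\qquad k=q\h-\tfrac c2|\cdot|^2 .
\]
The quadratic form $k$ is positive definite, $u\geq\frac c2|\cdot|^2$, and $u(0)=0$. Let $\mathcal K$ be the set of points of $(1+\nu)\mathbf B$ at which $u$ has a global supporting hyperplane.

For $G_0\in\mathbf B$, the minimizers of $G\mapsto u(G)-Dk(G_0):G$ lie in a fixed bounded set. By Step 1 they converge to $G_0$ as $\delta\to0$, uniformly in $G_0$. So they belong to $\mathcal K$ for small $\delta$. By Step 2, near each point of $\mathcal K$ the function $u$ lies between a hyperplane and a tangent paraboloid of fixed opening. Hence $Du$ exists and is Lipschitz on $\mathcal K$, and $Du(\mathcal K)\supset Dk(\mathbf B)$.

By Alexandrov's theorem, $u$ has a second-order expansion at almost every point of $\mathcal K$, and there
\[
0\leq D^2u\leq\mathbb L:=D^2k+2\nu\,\mathrm{Id}.
\]
Set $\mathbb M=\mathbb L^{-1/2}D^2u\,\mathbb L^{-1/2}$, so that $0\leq\mathbb M\leq\mathrm{Id}$. The area formula gives
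\[
\int_{\mathcal K}\det\mathbb M\geq\frac{\det D^2k}{\det\mathbb L}\,|\mathbf B|\geq(1-C\nu)|\mathbf B|,
\qquad\text{and so}\qquad
\int_{\mathbf B}(1-\mathbf 1_{\mathcal K}\det\mathbb M)\leq C\nu .
\]
Here $C$ does not depend on $\nu$ or $\delta$. Every eigenvalue of $\mathbb M$ is at least $\det\mathbb M$. Therefore, outside a subset of $\mathbf B$ of measure $C\sqrt\nu$, we have $G\in\mathcal K$ and $|D^2u(G)-D^2k|\leq C\sqrt\nu$.

For such $G$ and $F=I+\delta G$, this means $|D^2W\h(F)-D^2Q\h|\leq C\sqrt\nu+C\delta$. Moreover, $G\in\mathcal K$ implies
\[
V\h(\delta G+H)\geq V\h(\delta G)+DV\h(\delta G):H+\tfrac c2|H|^2\qquad\text{for all }H .
\]
Taking $H=\nabla\varphi$ and integrating, we obtain \eqref{eq:sqc} with $c_0=\frac c2$. Letting first $\delta\to0$ and then $\nu\to0$ proves (ii).
\end{proof}

\appendix
\section{Two results from the literature}\label{app}
The first result goes back to work on the Cauchy--Born rule for spring networks by Friesecke and Theil \cite{FT} and by Conti, Dolzmann, Kirchheim and M\"uller \cite{CDKM}. In the form below it is Step 1 of the proof of \cite[Lemma 2.2]{NS1}.

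\begin{theorem}\label{thm:convex}
There are $\mu,\delta_0,c>0$, depending only on $d$, $p$ and $\alpha$, with the following property. If $W$ satisfies (A1)--(A3) and $\Phi=W+\mu\det$, then
\[
\Phi(F)\geq\Phi(F_0)+D\Phi(F_0):(F-F_0)+c|F-F_0|^2
\]
for all $F\in\R^{d\times d}$ and all $F_0$ with $\dist(F_0,\SO)\leq\delta_0$.
\end{theorem}

The second is the one-sided form of Lin's $W^{2,\varepsilon}$-estimate \cite{Lin}. See \cite[Lemma 7.8]{CC} or \cite[Proposition 3.1]{ASS}, applied to the supersolution $-w$.

\begin{theorem}\label{thm:lin}
There are $C,\kappa>0$, depending only on $d$, with the following property. Let $w\in C^{1,1}(B_1)$ satisfy $\mathbf a:\nabla^2w\geq0$ almost everywhere, where $\mathbf a$ is measurable and symmetric with $\frac12I\leq\mathbf a\leq2I$. Then, for all $t>0$,
\[
\big|\{x\in B_{1/2}:\lambda_{\max}(\nabla^2w(x))>t\}\big|\leq C\Big(t^{-1}\sup_{B_1}|w|\Big)^\kappa .
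\]
\end{theorem}

\end{document}
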